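\documentclass[a4paper, reqno, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Strong law for the range]{A necessary and sufficient condition for the strong law of large numbers for the range of random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all random walks on $\Z^d$ whose range $R_n$ satisfies $R_n/E[R_n]\to1$ almost surely. This law was known for every transient walk and every recurrent planar walk, so the problem concerns recurrent walks on the line. We show that a recurrent walk obeys it if and only if an explicit series, built from the transition probabilities, converges. No symmetry, moment or regular variation condition is imposed.

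We also show that the weak law holds if and only if the truncated Green function is slowly varying. As an application, we obtain a sharp test for walks attracted to the Cauchy distribution, and symmetric walks whose range obeys the weak law but not the strong law.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

The range $R_n$ of a random walk on $\Z^d$ counts the distinct sites among its first $n$ positions. We say that the \emph{strong law} holds if $R_n/E[R_n]\to1$ almost surely, and that the \emph{weak law} holds if this convergence takes place in probability. The question of which walks obey the strong law goes back to Dvoretzky and Erd\H{o}s \cite{DE} and to Jain and Pruitt \cite{JP72}.

In \cite{DE} the strong law is proved for the simple random walk with $d\ge2$. By the theorem of Kesten, Spitzer and Whitman \cite[Section 4]{S}, it holds for every transient walk. Jain and Pruitt \cite{JP70, JP72} proved it for every recurrent walk which is genuinely two-dimensional. Much finer results are available in the plane under moment conditions (\cite{L, BK, BCR}), and Okamura \cite{O} treats graphs with return probabilities of order $1/n$.

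This leaves the recurrent walks on $\Z$, for which the answer depends on the walk. Le Gall and Rosen \cite{LR} considered walks attracted to a stable law. If the index exceeds one, then $R_n/E[R_n]$ has a non-degenerate limit distribution. If the index is one, they obtained the weak law, and they obtained the strong law under an additional lower bound on the norming sequence. See \cite{DGK} for the boundary of the range in the standard domain of attraction of the Cauchy law. As far as we know, no necessary and sufficient condition for the strong law has been given, even for symmetric walks attracted to the Cauchy law.

We give such a condition for arbitrary walks. It has the form of Prokhorov's criterion \cite{P} for sums of independent random variables. For symmetric walks it involves only the return probabilities. For general walks it also involves the largest transition probabilities, and Example \ref{skip} shows that the symmetric criterion is then false.

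For sufficiency we follow \cite{O} in using tail bounds rather than variance estimates: independent blocks control the upper tail of $R_n$, and the intersection of two consecutive pieces of the path controls the lower tail. We combine these with the dyadic decomposition of Le Gall \cite{L}. The main difficulty is that no heat kernel estimate and no self-adjointness are available. We show that a likely large intersection forces a finite Green matrix to have a large Perron eigenvalue, and we convert this eigenvalue into a lower bound for return probabilities by Tur\'an's power sum theorem. For necessity we make the walk run many times around a closed tube. The tube is built from $L^2$ almost-periods, a device familiar in additive combinatorics (see \cite{CS}).

\subsection{Framework and main results}

Let $S_n=X_1+\dots+X_n$, where the $X_i$ are i.i.d.\ in $\Z^d$ and $P(X_1=0)<1$. Write $S[u,v)=\{S_t: u\le t<v\}$, and let
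\[ R_n=|S[0,n)|,\quad m(n)=E[R_n],\quad p_t(y)=P(S_t=y),\quad G_n(y)=\sum_{t=0}^{n-1}p_t(y). \]
We abbreviate $G(n)=G_n(0)$, and put $\D=\{1,2,4,8,\dots\}$.

\begin{Def}
For $n\in\D$, let
\[ a(n)=\frac{G_{2n}(0)-G_n(0)}{G(n)},\qquad b(n)=\max_{y}\frac{G_{2n}(y)-G_n(y)}{G(n)}, \]
and
\[ \gamma(n)=\max_{k\in\D,\ k\le n}\ \frac1k\min\left\{b(n/k),\ e^k a(n)\right\}. \]
\end{Def}

\begin{Thm}[Weak law]\label{weak}
The weak law holds if and only if $G$ is slowly varying.
\end{Thm}

The following is our main result. We interpret $\exp(-\ep/0)$ as $0$.

\begin{Thm}[Strong law]\label{strong}
A recurrent random walk on $\Z^d$ obeys the strong law if and only if
\begin{equation}\label{crit}
\sum_{j=0}^\infty\exp\left(-\frac{\ep}{\gamma(2^j)}\right)<\infty\quad\text{for every }\ep>0.
\end{equation}
\end{Thm}

Since transient walks always obey the strong law, this decides the question for every walk on $\Z^d$.

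Informally, $b(n/k)$ is the density of the range in the region explored during $n/k$ steps. If $e^ka(n)\ge b(n/k)$, then the walk can make one lap around a closed chain of $k$ such regions with probability $e^{-O(k)}$. After about $1/b(n/k)$ laps, a positive fraction of the range is lost to overlaps. Thus $1/\gamma(n)$ is the exponential cost of the cheapest such strategy.

In the next two cases the criterion takes a simpler form.

\begin{Thm}\label{sym}
Assume one of the following:\\
(i) $X_1$ is symmetric.\\
(ii) $d=1$, and $S_n/(n\ell(n))$ converges in law to a symmetric Cauchy distribution for a slowly varying function $\ell$.\\
Then the strong law holds if and only if
\begin{equation}\label{crit-a}
\sum_{j=0}^\infty\exp\left(-\frac{\ep\, G(2^j)}{G(2^{j+1})-G(2^j)}\right)<\infty\quad\text{for every }\ep>0.
\end{equation}
In case (ii), this is equivalent to
\[ \sum_{j}\exp\Big(-\ep\,\ell(2^j)\sum_{i\le j}\frac1{\ell(2^i)}\Big)<\infty\quad\text{for every }\ep>0. \]
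\end{Thm}

Section 2 contains basic estimates and the proof of Theorem \ref{weak}. The intersection estimate is in Section 3. The two halves of Theorem \ref{strong} are proved in Sections 4 and 5, and Theorem \ref{sym} in Section 6. Section 7 gives examples.

\section{Proof of Theorem \ref{weak}}

Unless stated otherwise, $c$ and $C$ are positive absolute constants which may change from line to line. For $n\in\D$, let
\[ \mu_n=\frac1n\sum_{n\le t<2n}p_t,\qquad Q(n)=\|\mu_n\|_\infty=\frac{b(n)G(n)}{n}. \]

\begin{Lem}\label{basic}
(i) For all $u$, $n$ and $y$,
\[ \sum_{u\le t<u+n}p_t(y)\le G(n)\,P(y\in S[u,u+n))\le\sum_{u\le t<u+2n}p_t(y). \]
In particular, $G(kn)\le kG(n)$, $a\le b\le1$ and $a\le\gamma\le1$.\\
(ii) For $n,k\in\D$, we have $Q(kn)\le Q(n)$, $b(kn)\le kb(n)$ and $Q(4n)\le\frac54\|\mu_n\|_2^2$.\\
(iii) $n\le m(n)G(n)\le2n$. If $G$ is slowly varying, then $m(n)\sim n/G(n)$.\\
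(iv) $E[R_n^k]\le k!\,m(n)^k$ for $k\ge 1$. Hence, for $u\le n$ and $|\alpha|\le1/2$,
\[ \log E\big[e^{\alpha R_u/m(n)}\big]\le\alpha\, m(u)/m(n)+2\alpha^2. \]
\end{Lem}

\begin{proof}
(i) Apply the Markov property at the first visit to $y$ from time $u$ on.

(ii) The first two claims follow from $\mu_{2n}=\mu_n*(p_n+p_{2n})/2$. Comparing the coefficients of each $p_t$ gives $4\mu_{4n}\le\sum_{l=1}^5\mu_n*\mu_n*p_{ln}$, and $\|\mu_n*\mu_n\|_\infty\le\|\mu_n\|_2^2$.

(iii) Let $q_j=P(S_1\ne0,\dots,S_j\neq0)$. Then $m(n)=\sum_{j<n}q_j$, and the last exit decomposition gives $\sum_{i+j=l}p_i(0)q_j=1$ for every $l$. Hence $m(n)G(n)\ge n$, and $m(n)G(n')\le n+n'$ for every $n'$. Take $n'=n$, and then $n'=\lfloor\delta n\rfloor$ with $\delta$ small.

(iv) Call $t$ fresh if $S_t\notin S[0,t)$. Then $R_n^k$ is at most $k!$ times the number of sequences $t_1\le\dots\le t_k<n$ of fresh times. Given the path up to time $t$, the expected number of fresh times in $[t,n)$ is at most $m(n)$. This proves the moment bound. The last claim follows by expanding the exponential.
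\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Suppose that $G$ is slowly varying, and fix $k$. Then $R_N$ is at most the sum $Y$ of the ranges of $k$ consecutive blocks of length $n=\lceil N/k\rceil$. By Lemma \ref{basic}, $E[Y-R_N]=o(m(N))$ and $\operatorname{Var}(Y)\le km(n)^2\sim m(N)^2/k$. As $k$ is arbitrary, the weak law follows.

Conversely, suppose that the weak law holds and $G$ is not slowly varying. Then there is $\eta\in(0,\sqrt2-1)$ such that $a(n)\ge\eta$ for infinitely many $n\in\D$. Take such an $n$. By Lemma \ref{basic} (i), the walk visits $0$ during $[n,2n)$ with probability at least $\eta$. Call the path up to the first such visit a loop. Let $h(y)=P(y\in S[0,2n))$. The probability that a loop occurs and contains $y$ is at most $h(y)h(-y)$.

With probability at least $\eta^L$ the walk begins with $L$ successive loops, and conditionally on this the mean of $R_{Ln}$ is at most
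\[ M_L=\sum_y\min\{1,\ Lh(y)h(-y)/\eta\}. \]
So $P(R_{Ln}\le2M_L)\ge\eta^L/2$. By the weak law, $m(Ln)\le4M_L$ once $n$ is large in terms of $L$. Since $\sum_{i\ge0}\min\{2^{-i},2^iz^2\}\le4z$ for $z\ge0$,
\[ \sum_{i\ge0}2^{-i}M_{4^i}\le4\eta^{-1/2}\sum_y\sqrt{h(y)h(-y)}\le8\eta^{-1/2}m(n). \]

Put $f(n)=\sqrt n/G(n)$ and $i_0=\lceil128\eta^{-1/2}\rceil$. By Lemma \ref{basic} (iii), every sufficiently large $n\in\D$ with $a(n)\ge\eta$ satisfies $\sum_{i\le i_0}f(4^in)\le64\eta^{-1/2}f(n)$. Hence there is a smallest $n'\ge n$ in $\D$ with $f(2n')\le f(n)/2$. Then $f(2n')\le f(n')$, which gives $a(n')\ge\sqrt2-1>\eta$. Moreover $f(n')\le\sqrt2f(2n')\le f(n)/\sqrt2$. We may therefore repeat the argument from $n'$, and we conclude that $\inf f=0$. This contradicts the classical bound $p_t(0)=O(t^{-1/2})$, which holds whenever $P(X_1=0)<1$ (see \cite[Section 7]{S}).
\end{proof}

\section{Intersections of consecutive pieces of random walk}

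For $n\in\D$ and $\lambda=1/n$, let
\[ U_n=\sum_{t\ge0}(1+\lambda)^{-t-1}p_t,\qquad \nu_n=\lambda U_n. \]
Then $\nu_n$ is a probability measure and $U_n(0)\ge G(n)/e$. For $f\ge0$ on $\Z^d$ and a finite set $A$, let $f_A$ be the matrix $(f(z-y))_{y,z\in A}$, and let $\rho_A(f)$ be its spectral radius.

We use the following case of Tur\'an's second main theorem \cite[Chapter 5]{M}: if $z_1,\dots,z_r$ are complex numbers with $\max_i|z_i|\ge1$, then
\begin{equation}\label{turan}
\max_{r<j\le2r}|z_1^j+\dots+z_r^j|\ge(16e)^{-r}.
\end{equation}

\begin{Prop}\label{perron}
There is an absolute constant $C_1$ with the following property. Let $\delta\in(0,1]$, $n\in\D$, $n\ge128\delta^{-2}$ and $\rho_A(\nu_n)\ge\delta$. Put $K=C_1\delta^{-7}|A|G(n)/n$. Then $\gamma(t)\ge1/K$ for some $t\in\D\cap[\delta n/4,Kn]$.
\end{Prop}

\begin{proof}
Step 1. We first remove the short times from $\nu_n$. Choose $s\in\D\cap(\delta n/4,\delta n/2]$. Split the sequence $v_t=\lambda(1+\lambda)^{-t-1}$ as $v'+v''$, where $v'$ is supported on $t<s$ and $v''$ on $t\ge s$. Let
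\[ w=\sum_{i\ge0}\delta^{-i-1}(v')^{*i}*v'',\qquad f=\sum_tw_tp_t. \]
Let $(\nu_n)_A=M'+M''$ be the corresponding splitting, and let $\varphi\ge0$ be a Perron eigenvector of $(\nu_n)_A$, with eigenvalue $\rho\ge\delta$. The row sums of $M'$ are at most $s\lambda\le\delta/2$. Hence $\varphi=\sum_i\rho^{-i-1}(M')^iM''\varphi\le f_A\varphi$, and so $\rho_A(f)\ge1$.

With $\omega=\sqrt{1+\lambda}\ge e^{\lambda/3}$, we have $\sum_tv'_t\omega^t\le\delta/2$, $\sum_tv''_t\omega^t\le2$ and $v''_t\omega^t\le\lambda$. Therefore $\|f\|_1\le4/\delta$, and
\begin{equation}\label{weights}
(w^{*j})_t\le\lambda(4/\delta)^je^{-\lambda t/3}\,1_{\{t\ge js\}},\qquad j\ge1.
\end{equation}
Grouping times into intervals of length $s$, we get $\|f\|_\infty\le12Q(s)/\delta$.

Step 2. Let $z_1,z_2,\dots$ be the eigenvalues of $f_A$ in order of decreasing modulus, followed by zeros. By Schur's inequality,
\[ 1\le\sum_i|z_i|^2\le|A|\,\|f\|_2^2\le48\delta^{-2}|A|Q(s). \]
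Let $r=\lceil10^4\cdot48\delta^{-2}|A|Q(s)\rceil$. Then $|z_i|\le1/100$ for $i>r$, so $\sum_{i>r}|z_i|^j\le r100^{-j}\le50^{-r}$ for $j>r$. By \eqref{turan}, some $j\in(r,2r]$ satisfies
\[ |A|f^{*j}(0)\ge\operatorname{tr}(f_A^j)\ge(16e)^{-r}-50^{-r}\ge50^{-r}. \]
Since $|A|\le2^r/Q(s)$, we obtain $f^{*j}(0)\ge100^{-r}b(s)G(s)/s$.

Now apply \eqref{weights} and group times into dyadic intervals. For $t\in\D$ with $t\ge s$ we have $\sum_{t\le u<2t}p_u(0)\le a(t)\,tG(s)/s$. Thus
\[ b(s)\Big(\frac{\delta^2}{1600}\Big)^r\le\sum_{t\in\D,\ t>rs/2}\lambda t\,e^{-\lambda t/3}a(t). \]
As $\sum_{t\in\D}\lambda te^{-\lambda t/6}\le12$, there is $t\in\D$ with $t>rs/2$ and
\begin{equation}\label{return}
a(t)\ge b(s)\exp(\lambda t/6-8r/\delta).
\end{equation}

Step 3. We have $a(t)\le(t/s)b(s)\le(4\lambda t/\delta)b(s)$. So \eqref{return} forces $\lambda t\le Cr/\delta$, and hence $t/s\le Cr/\delta^2$. Choose $l\in\D\cap[16/\delta,32/\delta)$, so that $l\le s$, and let $k=lt/s$. Then $8r/\delta\le k\le t$. Consequently $e^ka(t)\ge b(s)$ and $b(t/k)\ge b(s)/l$, and
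\[ \frac1{\gamma(t)}\le\frac{kl}{b(s)}\le\frac{Cr}{\delta^4b(s)}\le\frac{C|A|G(s)}{\delta^6s}\le K \]
for a suitable $C_1$. The same inequalities give $k\le K$, so $s\le t\le Kn$.
\end{proof}

Define the truncated, normalized intersection
\[ W_n=\frac{|S[0,n)\cap S[n,2n)|}{m(n)}\,1_{\{R_n\le2m(n)\}}\in[0,2]. \]

\begin{Prop}\label{inter}
There is an absolute constant $c_2>0$ with the following property. Let $\Gamma\ge1$, $n\in\D$ and $n\ge\Gamma^2$. If $\gamma(t)\le1/\Gamma$ for all $t\in\D\cap[n/\Gamma,n\Gamma]$, then
\[ E\big[\exp(c_2\Gamma W_n^7)\big]\le C\Gamma. \]
\end{Prop}

\begin{proof}
Let $\delta\in(0,2]$ and $q=P(W_n\ge\delta)$. It suffices to prove
\begin{equation}\label{Wtail}
q\le C\delta^{-1/2}\exp(-c_2\delta^7\Gamma)
\end{equation}
and to integrate. We may assume $q>0$. Write $m=m(n)$.

The sets $B=S[n,2n)-S_n$ and $B'=S[0,n)-S_n$ are independent. Let $F$ be the set of sites from which the walk hits $0$ within $n$ steps with probability at least $\delta q/4$. Reversing the order of the increments shows that $P(y\in B')\le\delta q/4$ for $y\notin F$. Hence $E[|(B\cap B')\setminus F|]\le\delta qm/4$. By Markov's inequality, with probability at least $q/2$ we have both $|B'|\le2m$ and $|B\cap B'\cap F|\ge\delta m/2$. Fixing $B'$, we find a deterministic set $A\subset F$ such that
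\[ |A|\le2m,\qquad P\big(|S[0,n)\cap A|\ge\delta m/2\big)\ge q/2. \]
Stop the walk when it has visited $\lceil\delta m/2\rceil$ points of $A$; it is then in $F$. So, with probability at least $\delta q^2/8$, the walk visits this many points of $A$ and then is at $0$ again, all by time $2n$. Call such a path a good loop.

Let $c_0$ be a small absolute constant. Suppose that some $k\in\D$ satisfies
\begin{equation}\label{suppose}
k\le c_0\delta^7\Gamma\quad\text{and}\quad\delta q^2/8\ge e^{-k}.
\end{equation}
Let $H=U_{n/k}/U_{n/k}(0)$. Then $H(y)=E[(1+k/n)^{-T_y}]$, where $T_y=\inf\{t\ge0:S_t=y\}$. We claim that
\begin{equation}\label{H}
\rho_A(H)\ge e^{-3}\delta m/(2k).
\end{equation}
Since $H(0)=1$, we may assume $k\le\delta m/2$. For a word $(y_1,\dots,y_{kM})\in A^{kM}$ and $y_0=0$, the strong Markov property gives
\[ \prod_iH(y_i-y_{i-1})=E\big[(1+k/n)^{-T}\big], \]
where $T$ is the first time by which the letters have been visited in this order. With probability at least $e^{-kM}$ the walk begins with $M$ good loops. On this event, choose $k$ visited points of $A$ in each loop and list them in order of appearance. This yields at least $(\delta m/2k)^{kM}$ different words with $T\le2nM$. Hence the sum of the products over all words is at least $(e^{-3}\delta m/2k)^{kM}$. Letting $M\to\infty$ proves \eqref{H}.

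Since $a\le\gamma$, we have $G(n)/G(n/k)\le\exp(\Gamma^{-1}\log_2\Gamma)\le2$. By \eqref{H} and Lemma \ref{basic} (iii),
\[ \rho_A(\nu_{n/k})\ge\frac kn\cdot\frac{G(n)}{2e}\cdot\frac{\delta m}{2e^3k}\ge\frac{\delta}{220}. \]
Also $n/k\ge\Gamma\ge1/(c_0\delta^7)$. So, if $c_0$ is small, Proposition \ref{perron} applies to $n/k$ and $\delta/220$, with $K\le C\delta^{-7}k<\Gamma$. It gives $t\in\D\cap[n/\Gamma,n\Gamma]$ with $\gamma(t)>1/\Gamma$, a contradiction. Thus no $k\in\D$ satisfies \eqref{suppose}. This gives \eqref{Wtail} with $c_2=c_0/4$ when $c_0\delta^7\Gamma\ge1$, and otherwise \eqref{Wtail} is trivial.
\end{proof}

\section{Proof of Theorem \ref{strong}: sufficiency}

Assume \eqref{crit}. For $N\in\D$, let
\[ \Gamma=\Gamma(N)=\min\Big\{N^{1/3},\ \min_{t\in\D}\max\big\{1/\gamma(t),\ (t/N)^{1/3},\ (N/t)^{1/3}\big\}\Big\}. \]
For every $\ep>0$,
\begin{equation}\label{Gamma}
\sum_{N\in\D}e^{-\ep\Gamma(N)}\le\sum_{N\in\D}e^{-\ep N^{1/3}}+\sum_{t\in\D}e^{-\ep/(2\gamma(t))}\sum_{i\in\Z}e^{-\ep2^{|i|/3}/2}<\infty.
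\end{equation}
In particular $\Gamma\to\infty$. Let $N$ be large. By the definition of $\Gamma$,
\[ a(t)\le\gamma(t)\le1/\Gamma\quad\text{for all }t\in\D\cap[N/\Gamma^2,N\Gamma]. \]
Hence Proposition \ref{inter} applies to every $n\in\D\cap[N/\Gamma,N]$. Moreover $G$ is slowly varying, and Lemma \ref{basic} (iii) gives
\begin{equation}\label{linear}
m(n)=(1+o(1))\frac nN\,m(N)\quad\text{uniformly in }n\in\D\cap[N/\Gamma^2,N].
\end{equation}

Fix $\ep\in(0,1)$; below, $c_\ep>0$ depends only on $\ep$. Let $k$ be the largest element of $\D$ with $k\le\Gamma$. For $n\in\D\cap[N/\Gamma,N]$, cut $[0,n)$ into $k$ equal blocks, and let $Y_n\ge R_n$ be the sum of their ranges. By Lemma \ref{basic} (iv), the exponential Chebyshev inequality and \eqref{linear},
\begin{equation}\label{blocks}
P(|Y_n-m(n)|\ge\ep m(n))\le2e^{-c_\ep\Gamma}.
\end{equation}
This bounds the upper tail of $R_N$.

For the lower tail, repeated halving gives
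\[ R_N=Y_N-\sum_{i=1}^{\log_2k}\sum_{l=1}^{2^{i-1}}I_{i,l}, \]
where $I_{i,l}$ counts the sites visited in both the $(2l-1)$th and the $2l$th block of length $N/2^i$. By \eqref{blocks}, outside an event of probability $4\Gamma e^{-c_\ep\Gamma}$, each of these blocks has range at most twice its mean. In that case $I_{i,l}=m(N/2^i)W_{i,l}$, where for each $i$ the $W_{i,l}$ are independent copies of $W_{N/2^i}$. Let $\overline W_i$ be their average over $l$. Outside the exceptional event, \eqref{linear} gives
\[ R_N\ge Y_N-m(N)\sum_i\overline W_i. \]
By Jensen's inequality and Proposition \ref{inter},
\begin{align*}
P\big(\overline W_i\ge\ep2^{-i/14}\big)&\le P\Big(\sum_lW_{i,l}^7\ge\ep^72^{i/2-1}\Big)\\
&\le\exp\big(-c_2\ep^7\Gamma2^{i/2-1}+2^{i-1}\log(C\Gamma)\big)\le e^{-c_\ep\Gamma},
\end{align*}
because $2^{i/2}\le\sqrt\Gamma$. Altogether $P(|R_N-m(N)|\ge C\ep m(N))\le C\Gamma e^{-c_\ep\Gamma}$, which is summable over $N\in\D$ by \eqref{Gamma}.

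Fix $K\in\D$. By the Borel--Cantelli lemma, the following holds almost surely as $N\to\infty$ in $\D$: $R_{2N}\sim2m(N)$, and each of the $2K$ blocks of length $N/K$ in $[0,2N)$ has range $(1+o(1))m(N)/K$. For $N\le n\le2N$, cover $[0,n)$ and $[n,2N)$ by such blocks, and use $R_n\ge R_{2N}-|S[n,2N)|$. We get
\[ \left|\frac{R_n}{m(N)}-\frac nN\right|\le\frac1K+o(1). \]
Since $m(n)\sim(n/N)m(N)$ and $K$ is arbitrary, the strong law follows. \qed

\section{Proof of Theorem \ref{strong}: necessity}

In this section the walk is recurrent and obeys the strong law. By Theorem \ref{weak}, $G$ is slowly varying and $m(n)\sim n/G(n)$. We will twice use the following consequence of Markov's inequality: if $Z\ge0$ and $E[Z]\le1-2c$, then $P(Z\le1-c)\ge c$.

\begin{Lem}\label{BC}
Let $\ep>0$, and let $u_n\in[n,4n)$ be integers. Then
\[ \sum_{N\in\D}P(R_N\le(1-\ep)m(N))<\infty,\qquad\sum_{n\in\D}P(R_{u_n}\ge(1+\ep)m(u_n))<\infty. \]
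\end{Lem}

\begin{proof}
Almost surely $|S[N,2N)|\ge R_{2N}-R_N\sim m(N)$. The variables on the left are independent for $N\in\D$, so the second Borel--Cantelli lemma gives the first claim. Next take $K\in\D$ with $1/K<\ep$. Almost surely
\[ |S[n/K,n/K+u_n)|\le R_{n/K+u_n}\le(1+1/K+o(1))m(u_n). \]
These time intervals split into finitely many families of disjoint intervals, and the same argument applies.
\end{proof}

\subsection{The range has vanishing density}

The next proposition is the only place where recurrence is used.

\begin{Prop}\label{sparse}
As $n\to\infty$ in $\D$, we have $\|U_n\|_2^2=o(nG(n))$ and $b(n)\to0$.
\end{Prop}

\begin{proof}
Since $\mu_n\le C\nu_n*\nu_n\le C\|\nu_n\|_2^2$, the first assertion implies the second.

Let $\phi$ be the characteristic function of $X_1$, and let $\psi=1-\phi$ and $\alpha=\operatorname{Re}\psi\ge0$. Integrals are over the torus with normalized measure, and $\lambda=1/n$. The Fourier transform of $U_n$ is $1/(\lambda+\psi)$. Let
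\[ g(n)=U_n(0)=\int\frac{\lambda+\alpha}{|\lambda+\psi|^2},\qquad D(n)=\lambda\|U_n\|_2^2=\int\frac{\lambda}{|\lambda+\psi|^2}. \]
Both $g$ and $g-D$ are non-decreasing in $n$, and $g(n)\sim G(n)\to\infty$ by Karamata's Abelian theorem \cite[Section 1.7]{BGT}.

Suppose that, for some $\eta>0$, $D(n_1)\ge2\eta g(n_1)$ for infinitely many $n_1\in\D$. In this proof constants may depend on $\eta$. Take a large such $n_1$, and put
\[ g_1=g(n_1),\qquad I=\{n\in\D:\ n\le n_1,\ g(n)\ge(1-\eta)g_1\},\qquad n_0=\min I. \]
Then $n_0\to\infty$ as $n_1\to\infty$. By the monotonicity of $g-D$ and by slow variation,
\begin{equation}\label{I}
D(n)\ge\eta g_1\quad(n\in I),\qquad G(6n_1)-G(3n_0)\ge\eta g_1/2.
\end{equation}
Let $r(n)=\int\lambda^2\alpha|\lambda+\psi|^{-4}$. As $|\lambda+\psi|$ is comparable to $\lambda+|\psi|$, summing geometric series gives
\begin{equation}\label{rsum}
\sum_{n\in I}r(n)\le C\int\frac{\alpha}{|1/n_1+\psi|^2}\le Cg_1.
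\end{equation}

Step 1. Let $h_n=\nu_n*\nu_n*\nu_n=\sum_t\lambda^3\binom{t+2}2(1+\lambda)^{-t-3}p_t$. We show that, for some $c_3>0$,
\begin{equation}\label{typical}
P(h_n(S_u)<c_3\lambda g_1)\le Cr(n)/g_1,\qquad n\in I,\ n\le u<4n.
\end{equation}
Comparing coefficients gives $h_n\ge c\,p_u*\nu_n$. Also $1-|\phi|^{2u}\le2u\alpha\le8\alpha/\lambda$. By Parseval's identity,
\[ E[h_n(S_u)]\ge c\int|\phi|^{2u}\operatorname{Re}\frac{\lambda}{\lambda+\psi}\ge c\int\frac{|\phi|^{2u}\lambda^4}{|\lambda+\psi|^4}\ge c\lambda\Big(\int\frac{\lambda^3}{|\lambda+\psi|^4}-8r(n)\Big). \]
Fix $K\in\D$ with $K\ge8/\eta$. The set $\{|\psi|>K\lambda\}$ contributes at most $4D(n/K)/K\le\eta g_1/2$ to $D(n)$. By \eqref{I}, the last integral is therefore at least $\eta g_1/(2(K+1)^2)$. Thus $E[h_n(S_u)]\ge\lambda(4c_3g_1-Cr(n))$ for some $c_3>0$.

Next write $h_n(S_u)=\sum_z\nu_n(z)(\nu_n*\nu_n)(S_u-z)$. By the Cauchy--Schwarz inequality and Parseval's identity,
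\[ \operatorname{Var}(h_n(S_u))\le\|\nu_n\|_2^2\int\frac{(1-|\phi|^{2u})\lambda^4}{|\lambda+\psi|^4}\le8\lambda^2g_1r(n). \]
If $r(n)/g_1$ is small, Chebyshev's inequality gives \eqref{typical}. Otherwise \eqref{typical} is trivial.

Step 2. Let $\ep\le c_3$, $F_n=\{y:h_n(y)\ge\ep\lambda g(n)\}$ and $\sigma_n=(3n)^{-1}\sum_{n\le u<4n}p_u$. For $n\in I$ we have $\sigma_n\le Ch_n$ and $\|\sigma_n\|_\infty\le C\lambda g_1$. Split the sum below according to whether at least one of $y$ and $-y$ lies in $F_n$. By \eqref{typical},
\begin{align*}
\frac\lambda9\big(G(6n)-G(3n)\big)&\le\sum_y\sigma_n(y)\sigma_n(-y)\\
&\le C\lambda g_1\sigma_n(-F_n)+C\ep\lambda g_1\sigma_n(F_n^c)\\
&\le C\lambda g_1\sigma_n(-F_n)+C\ep\lambda r(n).
\end{align*}
Divide by $\lambda$ and sum over $n\in I$. By \eqref{I} and \eqref{rsum}, we can fix $\ep$, independently of $n_1$, so that $\sum_{n\in I}\sigma_n(-F_n)\ge c$. Since $n_0\to\infty$, there are $u_n\in[n,4n)$ such that
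\begin{equation}\label{diverge}
\sum_{n\in\D}P(-S_{u_n}\in F_n)=\infty.
\end{equation}

Step 3. From now on constants may also depend on $\ep$. By Lemma \ref{basic} (i), we can fix $M\in\D$, $M\ge2$, such that the times $t\ge Mn$ contribute at most $\ep\lambda g(n)/2$ to $h_n(y)$, for all $n$ and $y$. The other times contribute at most $C\lambda^2G_{Mn}*G_{Mn}(y)$. Hence, for $y\in F_n$,
\begin{equation}\label{overlap}
\sum_zP(z\in S[0,Mn))\,P(y-z\in S[0,Mn))\ge\frac{G_{Mn}*G_{Mn}(y)}{G(Mn)^2}\ge c_4m(n).
\end{equation}

Put $N=4Mn$, $v=Mn-1$ and $u=u_n$. Let $\mathcal E_n$ be the event that $S_v-S_{v+u}\in F_n$ and $|S[v,v+u)|\le m(u)+c_4m(n)/2$. It depends only on $X_{v+1},\dots,X_{v+u}$. By \eqref{diverge} and Lemma \ref{BC}, $\sum_{n\in\D}P(\mathcal E_n)=\infty$.

Cover $[0,N)$ by the four intervals $[0,v]$, $[v,v+u)$, $[v+u,v+u+Mn)$ and $[v+u+Mn,N)$. The sizes of the ranges of the first, third and fourth intervals are independent of $\mathcal E_n$. Given $\mathcal E_n$, the expected number of sites common to the first and third is at least $c_4m(n)$, by \eqref{overlap}. Therefore, for large $n$,
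\[ E[R_N\mid\mathcal E_n]\le(1+o(1))m(N)-c_4m(n)/2\le(1-2c)m(N). \]
So $P(R_N\le(1-c)m(N))\ge cP(\mathcal E_n)$, contrary to Lemma \ref{BC}.
\end{proof}

\subsection{Confinement to a closed tube}

Call $t\in\D$ a \emph{peak} if $\gamma(t)>t^{-1/2}$ and
\begin{equation}\label{peak}
\gamma(t')\le\gamma(t)\max\{t'/t,\ t/t'\}^{1/2}\quad\text{for all }t'\in\D.
\end{equation}

\begin{Prop}\label{tube}
For every sufficiently small $\theta>0$ there is $c_\theta>0$ with the following property. For every sufficiently large peak $t$, some $N\in\D\cap[t,t/\gamma(t)]$ satisfies
\[ P(R_N\le(1-c_\theta)m(N))\ge c_\theta\exp(-C\theta/\gamma(t)). \]
Here $C$ is an absolute constant.
\end{Prop}

\begin{proof}
Limits are taken as $t\to\infty$ along peaks. Let $k$ attain the maximum in the definition of $\gamma(t)$, and put
\[ s=t/k,\qquad\beta=k\gamma(t)=\min\{b(s),e^ka(t)\},\qquad q=\beta G(s)/s. \]
Since $k\le1/\gamma(t)<\sqrt t$, we have $s\to\infty$. By Proposition \ref{sparse}, $\beta\to0$. For $l\in\D\cap[2,s]$ we have $e^{kl}a(t)\ge e^{l-1}\beta>l\beta$, so the maximality of $k$ gives $b(s/l)\le l\beta$. As $Q(s)\ge q$, Lemma \ref{basic} (ii) yields
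\begin{equation}\label{doubling}
\tfrac45q\le\|\mu_{s/l}\|_2^2\le Q(s/l)\le l^2q,\qquad l\in\D\cap[4,s].
\end{equation}
We also have $\mu_t(0)=a(t)G(t)/t\ge e^{-k}q/k\ge2e^{-2k}q$.

Step 1: almost-periods. For $n\in\D$, let $|y|_n=\|\mu_n(\cdot+y)-\mu_n\|_2$. This is symmetric and subadditive in $y$. We have
\begin{equation}\label{periods}
E\big[|S_u|_n^2\big]\le\frac{4u}nQ(n),\qquad\big|\{y:|y|_n\le\|\mu_n\|_2\}\big|\le\frac2{\|\mu_n\|_2^2}.
\end{equation}
Indeed, the expectation equals $2\langle\mu_n-\mu_n*p_u,\mu_n\rangle$, and $\|\mu_n-\mu_n*p_u\|_1\le2u/n$. For the second bound, each $y$ in the set has $\langle\mu_n(\cdot+y),\mu_n\rangle\ge\|\mu_n\|_2^2/2$, and these inner products sum to one over $\Z^d$.

From now on let $n=2^{-14}s$, $f=\mu_n*\mu_n$ and $F=\{y:f(y)\ge q/20\}$. Apply \eqref{periods} at scale $s/4$, with $u\le4n$, and use \eqref{doubling}. We find a set of at most $5/(2q)$ points with $f$-measure at least $7/8$. Hence $f(F^c)\le1/4$.

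Let $B=\{y:|y|_n\le\kappa\sqrt q\}$, where $\kappa$ is a small absolute constant. Since $|f(z+y)-f(z)|\le\|\mu_n\|_2|y|_n$, we can choose $\kappa$ so that
\begin{equation}\label{smooth}
f(z+y)\ge f(z)/2\ge q/40,\qquad z\in F,\ y\in B-B.
\end{equation}
By \eqref{doubling} and \eqref{periods},
\begin{equation}\label{B}
|B+B|\le C/q,\qquad P(S_u\notin B)\le Cu/n,\qquad|B|\ge c/q.
\end{equation}
The third bound follows from the second, which gives $\mu_{s/l}(B)\ge1/2$ for a large absolute $l\in\D$.

Step 2: a closed tube. Let $M=t/(4n)=2^{12}k$ and $J=M/4$. The measure $f^{*M}$ is a mixture of the $p_u$ with $u<t$, so $t\mu_t\le\sum_{v<2t}f^{*M}*p_v$. Hence $f^{*M}*p_v(0)\ge e^{-2k}q$ for some $v<2t$.

Write $f=f_1+f_0$ with $f_1=f1_F$, and expand $f^{*M}$. We have $\|f_0\|_1\le1/4$ and $\|f_0\|_\infty\le q$. So the terms with fewer than $J$ factors $f_1$ contribute at most $2^M4^{-3M/4}q\le e^{-2k}q/2$ to $f^{*M}*p_v(0)$. Since convolution is commutative, it follows that
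\[ f_1^{*J}*f^{*(M-J)}*p_v(0)\ge2^{-M-1}e^{-2k}q. \]
By averaging, there are $y_1,\dots,y_{J-1}\in F$ and $v'\le3t-4nJ$ with
\[ f_1*p_{v'}(-y_1-\dots-y_{J-1})\ge e^{-Ck}q. \]
Put $B_i=y_1+\dots+y_i+B$ for $0\le i<J$. Put $\pi_i=f$ for $1\le i<J$, and $\pi_J=f*p_{v'}$. Extend both sequences with period $J$. By \eqref{smooth}, for $z\in B_{i-1}$ and $z'\in B_i$,
\begin{equation}\label{minor}
\pi_i(z'-z)\ge q/40\ \text{ if }J\nmid i,\qquad\pi_i(z'-z)\ge e^{-Ck}q\ \text{ if }J\mid i.
\end{equation}

Step 3: change of measure. Choose $L\in\D\cap(\theta/(2\beta),\theta/\beta]$, and let $N=4tL$. Then $L\to\infty$, and $t\le N\le t/\gamma(t)$ if $\theta\le1/4$. Each $\pi_i$ is by construction a mixture of the $p_u$ with $u\ge2n$. Let $0=\tau_0<\tau_1<\dots<\tau_{JL}$ be independent of the walk, with independent gaps, where $\tau_i-\tau_{i-1}$ has the mixing law of $\pi_i$. Then $\tau_{JL}\le3tL$. Define a probability measure $\widetilde P$ by
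\begin{equation}\label{density}
\frac{d\widetilde P}{dP}=\prod_{i=1}^{JL}\frac{1_{\{S_{\tau_i}\in B_i\}}}{|B|\,\pi_i(S_{\tau_i}-S_{\tau_{i-1}})}\le e^{CkL}.
\end{equation}
The bound follows from \eqref{B} and \eqref{minor}. Under $\widetilde P$ the points $S_{\tau_i}$, $i\ge1$, are independent and uniform on the sets $B_i$. Given these points, the pieces between them are independent and have the same conditional laws as under $P$.

Let $n'=n/l$, where $l\in\D$ is a large absolute constant. For $i<JL$ with $i\not\equiv0,-1\pmod J$, let $V_i=S[\tau_i,\tau_i+n')$. Under $\widetilde P$, the $L$ sets $V_i$ in one residue class modulo $J$ are i.i.d. By \eqref{B} and \eqref{minor}, the path which generates $V_i$ has density at most $C$ with respect to a free walk started uniformly in $B_i$. In particular,
\[ \xi_i(y):=\widetilde P(y\in V_i)\le Cm(n')/|B|\le C\beta. \]
The bounded density and the weak law give $\widetilde E[|V_i|]\ge(1-o(1))m(n')$. By Lemma \ref{basic} (i), (iii) and \eqref{B},
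\[ \widetilde E[|V_i\setminus(B_i+B)|]\le C\sum_{y\notin B}\frac{G_{2n'}(y)}{G(n')}\le\frac Cl\,m(n')\le\frac{m(n')}4 \]
for our choice of $l$. Hence $\sum_{y\in B_i+B}\xi_i(y)\ge m(n')/2$, and the Cauchy--Schwarz inequality gives
\[ \sum_y\xi_i(y)^2\ge cq\,m(n')^2\ge c\beta m(n'). \]

Let $O=\sum_i|V_i|-|\bigcup_iV_i|$. If $\theta$ is small, then $L\xi_i(y)\le1$. So $y$ lies in exactly two of the sets in the residue class of $i$ with probability at least $cL^2\xi_i(y)^2$. Each such occurrence contributes at least one to $O$. Summing over $y$ and over the $J-2$ classes, and using $JLn'=N/(64l)$, we obtain
\begin{equation}\label{loss}
\widetilde E[O]\ge cJL^2\beta m(n')\ge c\theta N/G(N)\ge c_5\theta m(N).
\end{equation}

Step 4: the rest of the path does not make up for this loss. Let $K\in\D$ be large, depending only on $\theta$, and let $n''=n'/K$. Cut $[0,N)$ at the multiples of $n''$ and at the endpoints of the intervals defining the $V_i$. This gives at most $(1+1/K)N/n''$ intervals, each of length at most $n''$. Let $m(n'')Y$ be the sum of their ranges. Then
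\[ R_N\le m(n'')Y-O. \]
Under $P$ these ranges are independent given the $\tau_i$. By Jensen's inequality, \eqref{density} and Lemma \ref{basic} (iv), for $0<\alpha\le1/2$,
\[ \alpha\widetilde E[Y]\le\log\widetilde E[e^{\alpha Y}]\le CkL+(\alpha+2\alpha^2)(1+1/K)N/n''. \]
Since $kL=N/(4s)\le N/(Kn'')$, the choice $\alpha=K^{-1/2}$ gives $\widetilde E[Y]\le(1+CK^{-1/2})N/n''$.

We have $n''\ge ct\gamma(t)/K$ and $N\le t/\gamma(t)$. By \eqref{peak},
\[ \log\frac{G(N)}{G(n'')}\le\sum_{t'\in\D\cap[n'',N]}\gamma(t')\le C\sqrt{K\gamma(t)}\to0. \]
So $(N/n'')m(n'')\sim m(N)$. Together with \eqref{loss}, this yields
\[ \widetilde E[R_N]\le(1+CK^{-1/2}+o(1)-c_5\theta)m(N)\le(1-2c_\theta)m(N), \]
where $c_\theta=c_5\theta/4$ and $K$ is large enough. Hence $\widetilde P(R_N\le(1-c_\theta)m(N))\ge c_\theta$. The proposition follows from \eqref{density} and $kL\le\theta/\gamma(t)$.
\end{proof}

\begin{proof}[Proof of \eqref{crit}]
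Given $\ep>0$, choose $\theta$ in Proposition \ref{tube} so that $C\theta\le\ep$. The time $N$ attached to a peak $t$ satisfies $1\le N/t\le1/\gamma(t)$. Summing over all sufficiently large peaks, we get from Lemma \ref{BC} that
\[ \sum_te^{-2\ep/\gamma(t)}\le\frac1{c_\theta}\sum_{N\in\D}P(R_N\le(1-c_\theta)m(N))\sum_{t\in\D,\ t\le N}e^{-\ep N/t}<\infty. \]
The $t\in\D$ with $\gamma(t)\le t^{-1/2}$ also contribute a finite amount. So the sum of $e^{-2\ep/\gamma(t)}$ over all $t$ satisfying \eqref{peak} is finite.

Finally, for $n\in\D$ with $\gamma(n)>0$, choose $t\in\D$ maximizing $\gamma(t)\min\{t/n,n/t\}^{1/2}$. This $t$ satisfies \eqref{peak}, and $\gamma(n)\le2^{-|i|/2}\gamma(t)$ if $n=2^it$. Since $\gamma\le1$,
\[ \sum_{i\in\Z}\exp\big(-2\ep2^{|i|/2}/\gamma(t)\big)\le C_\ep\, e^{-2\ep/\gamma(t)}. \]
Hence $\sum_{n\in\D}e^{-2\ep/\gamma(n)}<\infty$. This completes the proof of Theorem \ref{strong}.
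\end{proof}

\section{Proof of Theorem \ref{sym}}

If the walk is transient, then the strong law holds, and so does \eqref{crit-a}, because $\sum_{n\in\D}a(n)<\infty$. Assume that it is recurrent. Since $a(n)\le\gamma(n)\le\max_kb(n/k)/k$ and $b\le1$,
\[ \sum_{n\in\D}e^{-\ep/a(n)}\le\sum_{n\in\D}e^{-\ep/\gamma(n)}\le\sum_{s,k\in\D}e^{-\ep k/b(s)}\le C_\ep\sum_{s\in\D}e^{-\ep/b(s)}. \]
By Theorem \ref{strong}, it suffices to show that $b(n)=O(a(n/2))$.

In case (i), $p_{2i}(0)$ is non-increasing in $i$, and $\|p_t\|_\infty\le p_n(0)$ for even $n\le t$. Hence $b(n)\le np_n(0)/G(n)\le4a(n/2)$ for $n\ge4$.

In case (ii), Gnedenko's local limit theorem \cite[Section 50]{GK} shows that $\|p_t\|_\infty=O(1/(t\ell(t)))$, and that $p_t(0)\asymp1/(t\ell(t))$ along the multiples of a fixed integer. Therefore $a(n)\asymp b(n)\asymp1/(\ell(n)G(n))$ and $G(2^j)\asymp\sum_{i\le j}1/\ell(2^i)$. This gives both assertions. \qed

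\section{Examples}

In this section constants may depend on the walk.

\begin{Exa}[The weak law without the strong law]
Let $\kappa>0$, and let $X_1$ be symmetric and integer valued with
\[ P(|X_1|>x)\sim\frac1x\exp\left(-\frac{\log x}{(\log\log x)^\kappa}\right). \]
This walk is attracted to the Cauchy law. For large $j$, define $y_j$ by $y_j+y_j/(\log y_j)^\kappa=j\log2$. The norming constant at time $2^j$ is of order $e^{y_j}$, so
\[ 1/\ell(2^j)\asymp w_j:=\exp(y_j/(\log y_j)^\kappa). \]
Since $w_j/w_{j-1}-1\sim(\log2)(\log j)^{-\kappa}$, the Stolz--Ces\`aro theorem gives $\sum_{i\le j}w_i\asymp w_j(\log j)^\kappa$. Hence $a(2^j)\asymp(\log j)^{-\kappa}$. By Theorems \ref{weak} and \ref{sym}, the weak law holds for every $\kappa>0$, and the strong law holds if and only if $\kappa>1$. In particular, the law of large numbers of \cite{LR} does not hold almost surely on the whole domain of attraction.
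\end{Exa}

\begin{Exa}[The theorem of Jain and Pruitt]
Suppose that the walk is recurrent and $\|p_n\|_\infty=O(1/n)$. This covers all genuinely two-dimensional recurrent walks. Then $a(n)\le b(n)\le C/G(n)\to0$, and
\[ \sum_{n\in\D}a(n)^2\le C\sum_{n\in\D}\Big(\frac1{G(n)}-\frac1{G(2n)}\Big)<\infty. \]
In the definition of $\gamma(n)$, the terms with $e^k\le a(n)^{-1/2}$ are at most $a(n)^{1/2}$. Those with $k>\sqrt n$ are at most $n^{-1/2}$, and the others are $o(1)/\log(1/a(n))$. So
\[ e^{-\ep/\gamma(n)}\le C_\ep a(n)^2+e^{-\ep\sqrt n} \]
for large $n$. Thus \eqref{crit} holds, and we recover the strong law of \cite{JP72}.
\end{Exa}

\begin{Exa}[Condition \eqref{crit-a} is not sufficient in general]\label{skip}
Let $X_1\ge-1$ be integer valued, with $E[X_1]=0$ and $P(X_1>x)\sim1/(x\log^2x)$. The walk is recurrent. Let $\Phi(\theta)=E[e^{-\theta X_1}]-1$. By Karamata's theorem, as $\theta\downarrow0$,
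\[ \Phi''(\theta)\sim\frac1{\theta\log^2\theta},\qquad\Phi'(\theta)\sim\frac1{|\log\theta|},\qquad\Phi(\theta)\sim\frac{\theta}{|\log\theta|}. \]
Define $\theta$ by $\Phi(\theta)=\lambda=1/n$. The only zero of $(1+\lambda)z-E[z^{X_1+1}]$ in the unit disc is $e^{-\theta}$, so the residue theorem gives $U_n(-y)=e^{-\theta y}/\Phi'(\theta)$ for $y\ge0$. Hence $G(n)\sim U_n(0)\sim\log n$. Differentiating in $\lambda$, we get
\[ \mu_n(0)\le C\nu_n*\nu_n(0)=C\lambda^2\Phi''(\theta)/\Phi'(\theta)^3=O(1/n). \]
So $a(n)=O(1/\log n)$, as for the planar simple random walk, and \eqref{crit-a} holds. On the other hand,
\[ \|U_n\|_2^2\ge\frac{U_n(0)^2}{2\theta}\sim\frac{nG(n)}2. \]
By Proposition \ref{sparse}, the strong law fails.
\end{Exa}

\end{document}
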